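\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vuE}{\mathbf{u}_E}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bT}{\mathbb{T}}
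\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}

\title{Convergence to a single equilibrium for compressible viscous flows in potentials with arbitrarily many wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic Navier--Stokes system in a bounded Lipschitz domain, driven by a Lipschitz potential, with either the no--slip condition or in/out--flux conditions generated by a rigid motion. We prove that every finite energy weak solution converges to a single equilibrium, even if the equilibria contain vacuum and form a continuum. The admissible pressures include $p = a\vr^\gamma$ for all $\gamma > d/2$.
\end{abstract}

{\bf Keywords:} compressible Navier--Stokes system, long--time behavior, vacuum, continuum of equilibria, in/out--flux boundary conditions

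{\bf MSC:} 35Q30, 35B40, 76N10

\section{Introduction}

The density $\vr$ and the velocity $\vu$ of a viscous barotropic fluid in a bounded domain $\Omega \subset \R^d$, $d = 2,3$, obey the system
\begin{equation} \label{i1}
\begin{split}
\partial_t \vr + \Div(\vr\vu) &= 0,\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \nabla p(\vr) &= \Div \bS(\bD\vu) + \vr\nabla G,\\
\bS(\bD\vu) &= 2\mu\Big(\bD\vu - \frac1d \Div\vu\,\mathbb{I}\Big) + \lambda \Div\vu\,\mathbb{I},
\quad \mu > 0,\ \lambda \geq 0,
\end{split}
\end{equation}
where $\bD\vu$ is the symmetric gradient. Given the velocity field $\vuE$ of a rigid motion, we impose
\begin{equation} \label{i2}
\vu|_{\partial\Omega} = \vuE, \qquad \vr|_{\Gin} = \vr_b, \qquad
\Gin = \{x \in \partial\Omega \mid \vuE\cdot\vn < 0\},\quad \Gout = \partial\Omega\setminus\Gin .
\end{equation}
The no--slip condition corresponds to $\vuE = 0$. We ask whether each weak solution has a limit as $t \to \infty$.

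For $\vuE = 0$, Feireisl and Petzeltov\'a \cite{FP99} and Novotn\'y and Stra\v skraba \cite{NS} showed that trajectories approach the set of solutions of
\begin{equation} \label{i3}
\nabla p(\vr) = \vr\nabla G.
\end{equation}
If all the sets $\{G > c\}$ are connected, the total mass singles out one solution \cite{FP98}, and convergence follows. In general the fluid may rest in several wells of the potential, separated by vacuum and filled to different levels. There may then be a continuum of solutions of \eqref{i3} with the same mass and the same energy, see Erban \cite{Er}. These two quantities no longer prevent the fluid from migrating between the wells forever. B\v rezina, Feireisl and Novotn\'y \cite{BFN} list convergence in this situation as an open problem. They prove convergence under the boundary conditions \eqref{i2} when the equilibrium is unique.

Other work concerns the speed of convergence to an equilibrium that is unique and strictly positive. For the no--slip condition, exponential decay was obtained by Fang, Zi and Zhang \cite{FZZ} and by Peng and Shi \cite{PS} without external force, and by Kang, Peng and Xiong \cite{KPX} and Song and Xiong \cite{SX} for large potentials. To our knowledge, the case of a continuum of equilibria has remained open.

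We show that \emph{every finite energy weak solution of \eqref{i1}, \eqref{i2} converges to a single equilibrium}. The potential and the domain are merely Lipschitz, so there may be infinitely many wells, and no level need be regular. Besides the hypotheses of \cite{BFN} on the pressure, we need one mild condition near the vacuum, which holds for all power laws.

The proof rests on a family of almost monotone quantities. Let $\vr_c$ be the equilibrium profile that fills a well $U$ to the level $c$. We consider the truncated masses $\int_U \min\{\vr, \vr_c\}\D x$, averaged in $c$; they resemble the adapted entropies of Audusse and Perthame \cite{AP}. Their time derivative is linear in $\vu - \vuE$, so the energy inequality alone does not make it integrable. The main point is that their increment over a unit time interval is bounded above by an expression \emph{quadratic} in $\vu - \vuE$. They therefore converge, and their limits determine the equilibrium. The quadratic bound has two ingredients. One is an approximation of the enthalpy by a Lipschitz function. The other is a substitute for the local energy balance, which is not available for weak solutions. Both are inspired by the Lipschitz truncation method of Acerbi and Fusco \cite{AF} and its parabolic version due to Kinnunen and Lewis \cite{KL}.

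Section \ref{M} introduces weak solutions and states the result. Section \ref{S} describes the equilibria. In Section \ref{C}, we deduce the theorem from the convergence of the truncated masses, which is proved in Section \ref{W}. The Appendix contains a lemma on functions of one variable.

\section{Weak solutions, energy inequality, main result}
\label{M}

Let $\Omega$ be a bounded Lipschitz domain. We suppose
\begin{equation} \label{H1}
G \in W^{1,\infty}(\Omega), \qquad \bD\vuE = 0, \qquad \nabla G\cdot\vuE = 0 .
\end{equation}
Thus $\bA = \nabla\vuE$ is a constant antisymmetric matrix. We set
\[
\vw = \vu - \vuE, \qquad \Phi = G + \tfrac12|\vuE|^2,
\]
and note that $\bA\vuE = -\frac12\nabla|\vuE|^2$ and $\vuE\cdot\nabla\Phi = 0$. The pressure satisfies
\begin{equation} \label{H2}
p \in C^1[0,\infty),\quad p(0) = 0,\quad p' > 0 \ \text{in}\ (0,\infty),\quad
C^{-1} \leq \frac{p'(\vr)}{\vr^{\gamma-1}} \leq C \ \text{for}\ \vr > 1,\quad \gamma > \frac d2 .
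\end{equation}
The pressure potential $P$ solves $\vr P' - P = p$. There are two cases.
\begin{itemize}
\item[(I)] $\int_0^1 p(s)s^{-2}\D s = \infty$. We put $P(\vr) = \vr\int_1^\vr p(s)s^{-2}\D s$, so that $P'(0+) = -\infty$.
\item[(II)] $\int_0^1 p(s)s^{-2}\D s < \infty$. We put $P(\vr) = \vr\int_0^\vr p(s)s^{-2}\D s$, so that $P'(0+) = 0$.
\end{itemize}
In case (II) we assume in addition that
\begin{equation} \label{H3}
\limsup_{\vr\to0+} \frac{P(\vr)}{p(\vr)} < \infty .
\end{equation}
Let $Q(y) = \sup_{\vr\geq0}\{\vr y - P(\vr)\}$. Then $Q \in C^1(\R)$, $Q(P'(\vr)) = p(\vr)$ and $Q'(P'(\vr)) = \vr$. In case (II), $Q$ vanishes on $(-\infty,0]$. The profile of level $c \in \R$ is
\[
\vr_c = Q'(\Phi - c).
\]
As in \cite{BFN}, the inflow density is that of an equilibrium profile:
\begin{equation} \label{H4}
\vr_b = \vr_{C_E} \ \text{on}\ \Gin \ \text{for some}\ C_E \in \R .
\end{equation}
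This is no restriction if $\Gin = \emptyset$. We allow $\vr_b$ to vanish.

\subsection{Weak solutions}

We use the notion of solution from \cite{BFN}. For existence in smoother domains, see \cite{Li,FNP,CJN}. In boundary integrals, $\vr$ stands for $\vr_b$ on $\Gin$.

\begin{Definition}
A pair $[\vr,\vu]$ with finite initial energy is a \emph{finite energy weak solution} of \eqref{i1}, \eqref{i2} if the following holds for every $T > 0$.
\begin{itemize}
\item $0 \leq \vr \in C_{\rm weak}([0,T];L^\gamma(\Omega))$, $\vr\vu \in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega))$, $\vw \in L^2(0,T;W^{1,2}_0(\Omega))$, and $0 \leq \vr|_{\Gout} \in L^\gamma(0,T;L^\gamma(\Gout;|\vuE\cdot\vn|\D S))$.
\item For $b(\vr) = \vr$, as well as for every $b \in C^1[0,\infty)$ with $b' \in C_c[0,\infty)$,
\begin{equation} \label{M1}
\begin{split}
\Big[\int_\Omega b(\vr)\varphi\Big]_0^T &+ \int_0^T\!\!\int_{\partial\Omega} \varphi\, b(\vr)\,\vuE\cdot\vn \\
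&= \int_0^T\!\!\int_\Omega \Big[ b(\vr)(\partial_t\varphi + \vu\cdot\nabla\varphi) + \big(b(\vr) - \vr b'(\vr)\big)\varphi\Div\vu \Big]
\end{split}
\end{equation}
for all $\varphi \in C^1([0,T]\times\Ov\Omega)$.
\item The momentum equation in \eqref{i1} holds in the sense of distributions.
\item For all $0 \leq \psi \in C^1_c[0,\infty)$,
\begin{equation} \label{M2}
\begin{split}
-\int_0^\infty\!\psi'\!\int_\Omega \Big[\frac12\vr|\vw|^2 + P(\vr)\Big]
&+ \int_0^\infty\!\psi \Big( \int_\Omega \bS(\bD\vw):\bD\vw + \int_{\partial\Omega} P(\vr)\,\vuE\cdot\vn \Big)\\
&\leq \psi(0)\int_\Omega \Big[\frac12\vr|\vw|^2 + P(\vr)\Big](0) + \int_0^\infty\!\psi\int_\Omega \vr\vu\cdot\nabla\Phi .
\end{split}
\end{equation}
\end{itemize}
\end{Definition}

Inequality \eqref{M2} is the energy inequality of \cite{BFN}, simplified by means of \eqref{H1}. By density, $\varphi$ in \eqref{M1} may be Lipschitz. Combining the two balance laws, we get
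\begin{equation} \label{M3}
\partial_t(\vr\vw) + \Div(\vr\vw\otimes\vu) + \vr\bA\vw + \nabla p(\vr) = \Div\bS(\bD\vw) + \vr\nabla\Phi .
\end{equation}

\subsection{Energy balance}

Set
\[
e(\vr,x) = P(\vr) - \vr(\Phi - C_E) + Q(\Phi - C_E) \geq 0, \qquad
\mathcal{E}(t) = \int_\Omega \Big[\frac12\vr|\vw|^2 + e(\vr,x)\Big](t) .
\]
By \eqref{H4}, $e(\vr_b,x) = 0$ on $\Gin$. Moreover, $\int_{\partial\Omega} Q(\Phi - C_E)\vuE\cdot\vn = 0$. Using $\psi(\Phi - C_E)$ as a test function in the equation of continuity, we convert \eqref{M2} into
\[
-\int_0^\infty \psi'\mathcal{E} + \int_0^\infty\psi\Big( \int_\Omega\bS(\bD\vw):\bD\vw + \int_{\Gout} e(\vr,x)\,\vuE\cdot\vn \Big) \leq \psi(0)\mathcal{E}(0).
\]
Hence $\mathcal{E}$ agrees a.e.\ with a non--increasing function, whose limit we call $\mathcal{E}_\infty$. Since the energy is a convex l.s.c.\ function of $[\vr,\vr\vu]$, the bound $\limsup_{t\to\infty}\mathcal{E}(t) \leq \mathcal{E}_\infty$ holds without exceptional times. By Korn's inequality,
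\begin{equation} \label{M4}
\sup_{t>0}\|\vr(t)\|_{L^\gamma} + \int_0^\infty \|\vw\|_{W^{1,2}}^2\D t + \sup_{T>0}\int_T^{T+1}\!\!\int_{\Gout}\vr^\gamma\,\vuE\cdot\vn < \infty .
\end{equation}
Fix $\sigma \geq 6$, with $\sigma = 6$ if $d = 3$, such that $\frac1\alpha := \frac1\gamma + \frac2\sigma < 1$. Then $W^{1,2} \subset L^\sigma$, $\sigma' \leq \min\{\gamma,2\}$, and
\begin{equation} \label{M5}
\|\vr\vw\|_{L^{\sigma'}} \leq C\|\vw\|_{W^{1,2}}, \qquad \|\vr|\vw|^2\|_{L^\alpha} \leq C\|\vw\|^2_{W^{1,2}} .
\end{equation}

\subsection{Main result}

An \emph{equilibrium density} is a function $0 \leq \vr_* \in C(\Ov\Omega)$ such that
\begin{equation} \label{M6}
\nabla p(\vr_*) = \vr_*\nabla\Phi \ \text{in}\ \mathcal{D}'(\Omega)
\end{equation}
and $\vr_* = \vr_b$ a.e.\ on $\Gin$. By Lemma \ref{SL1} below, $[\vr_*,\vuE]$ is then a stationary solution.

\begin{Theorem}[Convergence to a single equilibrium] \label{MT}
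Let $\Omega \subset \R^d$, $d = 2,3$, be a bounded Lipschitz domain. Assume \eqref{H1}, \eqref{H2}, \eqref{H4}, and, in case {\rm (II)}, also \eqref{H3}.

Then for every finite energy weak solution $[\vr,\vu]$ of \eqref{i1}, \eqref{i2} there is an equilibrium density $\vr_\infty$ such that
\[
\|\vr(t) - \vr_\infty\|_{L^\gamma(\Omega)} + \|\vr(\vu - \vuE)(t)\|_{L^{\frac{2\gamma}{\gamma+1}}(\Omega)} \to 0 \quad\text{as}\ t \to \infty .
\]
In particular, this holds for $\vuE = 0$, $p(\vr) = a\vr^\gamma$, $a>0$, $\gamma > d/2$, and every Lipschitz potential $G$.
\end{Theorem}

\begin{Remark}
In \cite{BFN}, $G \in C^1(\Ov\Omega)$ and $\vr_b$ is the trace of an equilibrium $\vr_E$ that is positive on $\Gin$ and has a connected set of positivity. This implies \eqref{H4}. The conclusion $\vr_\infty = \vr_E$ of \cite{BFN} also needs the uniqueness of the equilibrium, as stipulated in the introduction of that paper. Connectedness of $\{\vr_E > 0\}$ alone does not suffice: if $\vuE = 0$, $G$ is a symmetric double well and $\vr_E$ occupies one well, then the mirror image of $\vr_E$ is another equilibrium of the same mass. In general, $\vr_\infty$ depends on the solution. We claim neither a rate nor uniformity with respect to the initial data.
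\end{Remark}

\begin{Remark}
Condition \eqref{H3} holds if, for some $\kappa > 1$, the quotient $p(\vr)/\vr^\kappa$ is non--decreasing near $0$, or is bounded above and away from zero there. It is the only hypothesis not present in \cite{BFN}. It excludes borderline laws such as $p(\vr) \sim \vr/\log^2\vr$ for $\vr \to 0$. For those we obtain only Proposition \ref{CP1}, which gives convergence to the set of equilibria.
\end{Remark}

\section{Stationary problem}
\label{S}

A \emph{well of level $c$} is a connected component $U$ of $\{x \in \Omega \mid \vr_c(x) > 0\}$. This set is $\Omega$ in case (I) and $\{\Phi > c\}$ in case (II). Put $\hat U = \{x \in \Ov U \mid \vr_c(x) > 0\}$. As $\Omega$ is Lipschitz,
\begin{equation} \label{S1}
\text{each $x \in \hat U$ has arbitrarily small neighborhoods $N$ with $N\cap\Omega$ connected and contained in $U$.}
\end{equation}
We call $U$ \emph{sealed} if $\vuE\cdot\vn = 0$ a.e.\ on $\hat U\cap\partial\Omega$.

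\subsection{Equilibrium densities}

\begin{Lemma} \label{SL1}
Let $0 \leq \vr_* \in L^\gamma(\Omega)$ solve \eqref{M6}. Then $\vr_* \in C(\Ov\Omega)$ and
\begin{equation} \label{S2}
\int_\Omega \vr_*\vuE\cdot\nabla\varphi = \int_{\partial\Omega}\varphi\,\vr_*\,\vuE\cdot\vn \quad\text{for all}\ \varphi \in C^1(\Ov\Omega).
\end{equation}
If $U$ is a well of level $c$ and $\vr_* = \vr_c$ at one point of $\hat U$, then $\vr_* = \vr_c$ in $\hat U$.
\end{Lemma}

\begin{proof}
If $p(\vr_*) \in L^\nu$, then $p(\vr_*) \in W^{1,\gamma\nu}$. By iteration, $p(\vr_*)$ is Lipschitz. Since $\vuE\cdot\nabla p(\vr_*) = 0$, identity \eqref{S2} holds with any $C^1$ function of $p(\vr_*)$ in place of $\vr_*$, and hence for $\vr_*$ by uniform approximation. Where $\vr_* > 0$, we have $\nabla(P'(\vr_*) - \Phi) = 0$. By \eqref{S1}, the set $\{\vr_* = \vr_c\}$ is both open and closed in the connected set $\hat U$.
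\end{proof}

\subsection{Sealed wells}

\begin{Lemma} \label{SL2}
Let $\vr^1,\vr^2$ be equilibrium densities with $\vr^1(x_0) < \vr^2(x_0)$, $x_0 \in \Omega$. Define $c$ by $\vr_c(x_0) = \vr^2(x_0)$, and let $U$ be the well of level $c$ containing $x_0$. Then $\vr^1 < \vr^2 = \vr_c$ in $U$, and $U$ is sealed.
\end{Lemma}

\begin{proof}
By Lemma \ref{SL1}, $\vr^2 = \vr_c$ in $\hat U$, while $\vr^1 \neq \vr_c$ at every point of $\hat U$. Thus $\vr^1 < \vr^2$ in $\hat U$. As $\vr^1 = \vr^2$ a.e.\ on $\Gin$, we get $\vuE\cdot\vn \geq 0$ a.e.\ on $\hat U\cap\partial\Omega$. The function $g = 1_U Q(\Phi - c)$ lies in $W^{1,\infty}(\Omega)$, and its trace is positive exactly on $\hat U\cap\partial\Omega$. Since $\int_{\partial\Omega} g\,\vuE\cdot\vn = \int_\Omega \vuE\cdot\nabla g = 0$, the well is sealed.
\end{proof}

Let $X_t : \R^d \to \R^d$ be the flow of $\vuE$. It consists of isometries, with $\nabla X_t = e^{t\bA}$.

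\begin{Lemma} \label{SL3}
If $U$ is a sealed well, then $X_t(U) = U$ and $\Phi\circ X_t = \Phi$ in $U$ for all $t$.
\end{Lemma}

\begin{proof}
Extend $g = 1_U Q(\Phi - c)$ by zero. As $U$ is sealed, $\Div(g\vuE) = 0$ in $\mathcal{D}'(\R^d)$, so $g\circ X_t = g$ a.e. The set $U$ consists exactly of those points near which $g$ is essentially bounded away from zero. It is therefore invariant. Finally, $g$ is continuous in $U$, and $Q$ is strictly increasing where it is positive.
\end{proof}

\section{Convergence to equilibria}
\label{C}

\subsection{Asymptotic compactness}

The following statement is essentially contained in \cite{FP99,NS,BFN}. We include a proof along the same lines. It does not use \eqref{H3}.

\begin{Proposition} \label{CP1}
Every sequence $t_k \to \infty$ has a subsequence along which $\int_\Omega\vr|\vw|^2(t_k) \to 0$ and $\vr(t_k)$ converges in $L^\gamma(\Omega)$ to an equilibrium density.
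\end{Proposition}

\begin{proof}
Let $\vr_k(t) = \vr(t_k + t)$ for $|t| \leq 1$, and let $\theta = \max\{\sigma,\alpha'\}$. By \eqref{M3}--\eqref{M5}, there are $\delta_k \to 0$ such that
\begin{equation} \label{C1}
\Big|\iint p(\vr_k)\Div\bfphi + \vr_k\nabla\Phi\cdot\bfphi\,\Big| \leq \delta_k\big(\|\bfphi\|_{L^\infty W^{1,\theta}} + \|\partial_t\bfphi\|_{L^2L^\sigma}\big)
\end{equation}
whenever $\bfphi$ has compact support in $(-1,1)\times\Omega$ and bounded divergence.

Let $\zeta \in C_c^\infty((-1,1)\times\Omega)$, and let $b$ be a bounded function admissible in \eqref{M1}. Along a subsequence, $b(\vr_k) \to \langle b\rangle$ in $C_{\rm weak}([-1,1];L^\theta)$. Take $\bfphi = \zeta\nabla\Delta^{-1}[\zeta f_k]$, where $f_k = b(\vr_k)$ or $f_k = b(\vr_k) - \langle b\rangle$. By \eqref{M1}, the norms in \eqref{C1} stay bounded. Hence
\begin{equation} \label{C2}
\limsup_{k\to\infty}\Big|\iint\zeta^2p(\vr_k)f_k\Big| \leq C(\zeta)\limsup_{k\to\infty}\|\nabla\Delta^{-1}[\zeta f_k]\|_{L^\infty((-1,1)\times\Omega)} .
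\end{equation}
If $f_k = b(\vr_k)$ with $1_{[j+1,\infty)} \leq b \leq 1_{[j,\infty)}$, the right--hand side is $O(j^{-\gamma/\theta})$. So $p(\vr_k)$ is locally equi--integrable.

To reach the boundary, let $\mathcal{B}$ be the Bogovskii operator \cite{Ga}. It is a right inverse of the divergence on functions of zero mean, preserves $C_c^\infty(\Omega)$, and is bounded from $L^\theta$ to $W^{1,\theta}_0$. Fix $f_0 \in C_c^\infty(\Omega)$ with $\int f_0 = 1$ and $0 \leq \psi \in C_c^\infty(-1,1)$. Taking $\bfphi = \psi\,\mathcal{B}[f - f_0\int f]$ in \eqref{C1} for arbitrary $f \in C_c^\infty(\Omega)$, we see that $\int\psi\,p(\vr_k)\D t$ is bounded in $L^{\theta'}(\Omega)$. Consequently, $p(\vr_k)$ is equi--integrable in $(-\frac12,\frac12)\times\Omega$.

For $f_k = b(\vr_k) - \langle b\rangle$, the right--hand side of \eqref{C2} vanishes by compactness. Thus $p$ and $b$ have zero covariance with respect to the Young measure generated by a subsequence of $\vr_k$. Choosing $b'(\vr) = (j - \vr)^+$, $j = 1,2,\dots$, we conclude that this measure is a Dirac mass. Hence $\vr_k \to \vr_*$ in $L^\gamma((-\frac12,\frac12)\times\Omega)$.

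By \eqref{C1}, $\vr_*(t)$ solves \eqref{M6} for a.a.\ $t$. The equation of continuity and \eqref{S2} give $\partial_t\vr_* = -\Div(\vr_*\vuE) = 0$, and also $\vr(t_k) \to \vr_*$ weakly in $L^\gamma$. By \eqref{M4}, the outflow traces converge weakly along a subsequence. Passing to the limit in \eqref{M1} and comparing with \eqref{S2}, we get $\vr_* = \vr_b$ a.e.\ on $\Gin$.

Finally, integrating $\mathcal{E}$ over $(t_k - \frac12, t_k + \frac12)$ shows that $\mathcal{E}_\infty = \int_\Omega e(\vr_*,x)$. Therefore $\limsup\mathcal{E}(t_k) \leq \int_\Omega e(\vr_*,x)$. By weak lower semicontinuity, the kinetic energy tends to zero and $\int P(\vr(t_k)) \to \int P(\vr_*)$. As $P$ is strictly convex and grows like $\vr^\gamma$, the convergence of $\vr(t_k)$ is strong.
\end{proof}

\subsection{Uniqueness of the limit}

In case (II), given a level $c_1$, we define
\begin{equation} \label{C3}
\eta(\vr,\Phi) = \frac12\int_0^\vr\big[(\Phi - c_1 - P'(s))^+\big]^2\D s = \int_{c_1}^\infty (c - c_1)\min\{\vr,\vr_c\}\D c .
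\end{equation}

\begin{Proposition} \label{CP2}
Consider case {\rm (II)} and assume \eqref{H3}. Let $U$ be a sealed well of level $c$, and let $c_1 > c$. Then
$L(t) = \int_U\eta(\vr(t),\Phi)\D x$
has a limit as $t \to \infty$.
\end{Proposition}

The proof occupies Section \ref{W}.

\begin{proof}[Proof of Theorem \ref{MT}]
By Proposition \ref{CP1} and H\"older's inequality, it suffices to show that $\vr(t)$ has only one limit point. Suppose that $\vr^1,\vr^2$ are limit points with $\vr^1(x_0) < \vr^2(x_0)$, and take $c$ and $U$ from Lemma \ref{SL2}.

In case (I), $U = \Omega$ is sealed, so the total mass is conserved. This contradicts $\vr^1 < \vr^2$.

In case (II), choose $c_1 > c$ with $\vr^1(x_0) < \vr_{c_1}(x_0)$. The function $\eta(\cdot,\Phi(x))$ is Lipschitz, non--decreasing, and strictly increasing on $[0,\vr_{c_1}(x)]$. Hence $\eta(\vr^1,\Phi) \leq \eta(\vr^2,\Phi)$ in $U$, with strict inequality near $x_0$. But both functions have integral $\lim_{t\to\infty}L(t)$ over $U$, a contradiction.
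\end{proof}

\section{Mass balance in a sealed well}
\label{W}

Throughout this section the hypotheses of Proposition \ref{CP2} are in force. We write $p$ for $p(\vr)$ when no confusion can arise.

\subsection{Localization}

The set $F = \{x \in \Ov U \mid \Phi(x) \geq c_1\}$ is a compact subset of $\hat U$, and we may assume it is not empty. By \eqref{S1}, if $\delta_0$ is small, the set $N = \{\dist(\cdot,F) < \delta_0\}$ satisfies $N\cap\Omega = N\cap U$ and $N\cap\partial\Omega \subset \hat U$. By Lemma \ref{SL3}, $N$ and $N\cap\Omega$ are invariant under $X_t$. We pass to the moving frame, replacing $\vr$ and $\vw$ by $\vr(t,X_tx)$ and $e^{-t\bA}\vw(t,X_tx)$. This changes neither $L$ nor the norms in \eqref{M5}. In $N\cap\Omega$ the equations become
\begin{align}
\partial_t\vr + \Div(\vr\vw) &= 0, \label{W1}\\
\partial_t(\vr\vw) + \Div(\vr\vw\otimes\vw) + 2\vr\bA\vw + \nabla p &= \Div\bS(\bD\vw) + \vr\nabla\Phi, \label{W2}
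\end{align}
and $\vw = 0$ on $N\cap\partial\Omega$. As $U$ is sealed, \eqref{W1} and its renormalized form hold without boundary terms for all test functions supported in $N$.

More generally, let $\Psi(x)$ be Lipschitz, and let $b(\vr,\Psi)$ be a $C^1$ function that is independent of $\vr$ for large $\vr$, locally uniformly in $\Psi$. Then, for the same test functions,
\begin{equation} \label{W3}
\partial_t b + \Div(b\vw) = (b - \vr\,\partial_\vr b)\Div\vw + \partial_\Psi b\ \vw\cdot\nabla\Psi .
\end{equation}
Indeed, for products $b_1(\vr)b_2(\Psi)$ this is \eqref{M1}, and finite sums of products approximate $b$ in $C^1$.

\paragraph{Coordinate patches.}
Fix a point of $F$. After an isometric change of coordinates, it is the origin and $O := \Omega\cap B_{\ell_*} = D\cap B_{\ell_*}$. Here $B_{\ell_*} \subset N$ is a ball centered at the origin and $D$ is the open epigraph of a Lipschitz function; for an interior point, $D$ is a half--space. There is an open convex cone $\mathcal{C}$ with $\Ov D + \mathcal{C} \subset D$. Choose
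\[
0 \leq \phi \in C_c^\infty(\mathcal{C}\cap B_1),\quad \int\phi = 1,\qquad
\kappa \in (0,1)\ \text{with}\ \supp\phi + \Ov{B_\kappa} \subset \mathcal{C}.
\]
Put $\phi_\ell = \ell^{-d}\phi(\cdot/\ell)$, $\ell_0 = \kappa\ell_*/20$, and $O_j = D\cap B_{j\ell_0}$ for $j = 1,\dots,4$.

Convolution with $\phi_\ell$ moves supports from $\Ov D$ into $D$. Using it, we may test \eqref{W2} on a time interval $I$ with any $\bfphi$ supported in $\Ov{O_4}$ that satisfies
\[
\bfphi \in L^\infty(I;W^{1,\nu}(\R^d))\ \text{for all}\ \nu < \infty, \qquad \Div\bfphi \in L^\infty, \qquad \partial_t\bfphi \in L^2(I;L^\sigma).
\]

Cover $F$ by finitely many of the balls $B_{\ell_0}$, and take smooth $\chi_j \geq 0$ supported in them, with $\sum\chi_j = 1$ near $F$. The functions
\[
\Pi = \eta - \vr\,\partial_\vr\eta = \int_0^\vr p'(s)(\Phi - c_1 - P'(s))^+\D s, \qquad
\mathcal{R} = \partial_\Phi\eta = \int_0^\vr(\Phi - c_1 - P'(s))^+\D s
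\]
are bounded. Like $\eta$, they vanish in $U\setminus F$. By \eqref{W3},
\begin{equation} \label{W4}
L(t) - L(t') = \sum_j\int_{t'}^t\!\int_\Omega \Big[\Pi(\vr,\Phi)\Div(\chi_j\vw) + \mathcal{R}(\vr,\Phi)\,\chi_j\vw\cdot\nabla\Phi\Big].
\end{equation}

\paragraph{Time intervals.}
By \eqref{M4} and Fubini's theorem, there are times $t_n = t_0 + n$ at which the weakly continuous momentum equals $\vr(t_n)\vu(t_n)$ and for which the numbers
\[
\ep_n^2 = 2^{-n} + \|\vw(t_n)\|^2_{W^{1,2}} + \|\vw(t_{n+1})\|^2_{W^{1,2}} + \int_{t_n}^{t_{n+1}}\|\vw\|^2_{W^{1,2}}\D t
\]
are summable. We shall prove that
\begin{equation} \label{W5}
L(t_{n+1}) - L(t_n) \leq C\ep_n^2 \quad\text{for all large}\ n .
\end{equation}
Since $L \geq 0$, the sequence $L(t_n)$ then converges. By \eqref{W4}, $|L(t) - L(t_n)| \leq C\ep_n$ on $[t_n,t_{n+1}]$. Thus \eqref{W5} implies Proposition \ref{CP2}.

From now on we fix one patch and one $n$ with $\ep = \ep_n \leq 1$, and shift $(t_n,t_{n+1})$ to $I = (0,1)$. A bar denotes the time average over $I$. All constants are independent of $n$. We call a function $f$ of $(t,x)$ \emph{small} if
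\[
f = f_1 + f_2, \qquad \|f_1\|_{L^2} \leq C\ep, \qquad \|f_2\|_{L^1} \leq C\ep^2 ,
\]
or, equivalently, if $\iint\min\{|f|,|f|^2\} \leq C\ep^2$. We call $y$ \emph{moderate} if $|y| \leq C$ and $\|y\|_{L^2} \leq C\ep$. Both properties are inherited by time averages, and
\begin{equation} \label{W6}
\iint|f||y| \leq C\ep^2 \quad\text{if $f$ is small and $y$ is moderate.}
\end{equation}

\subsection{A Lipschitz approximation of the enthalpy}

Let $H$ be the inverse of $Q$ on $[0,\infty)$. Thus $H(p(\vr)) = P'(\vr)$ and $H' = 1/p^{-1}$, where $p^{-1}$ is the inverse of the pressure law. Hypothesis \eqref{H3} enters only through the next lemma.

\begin{Lemma} \label{WL1}
For all $a,g,\ell,\vr,r \geq 0$ and every probability measure $\nu$ on $[0,\infty)$,
\begin{align}
\int s\D\nu(s) &\leq C\,p^{-1}\Big(\int p(s)\D\nu(s)\Big), \label{W7}\\
Q\big(H(a + g) + \ell\big) &\leq Q\big(H(a) + 2\ell\big) + Cg, \label{W8}\\
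P(\vr) - P(r) - P'(r)(\vr - r) &\leq C|p(\vr) - p(r)| . \label{W9}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{H2} and \eqref{H3}, $P \leq Cp$ on $[0,\infty)$. Equivalently, $\vr P'(\vr) \leq Cp(\vr)$, or $yQ'(y) \leq CQ(y)$. Hence $Q(2y) \leq CQ(y)$. As $Q(y) \leq yQ'(y) \leq Q(2y)$, also $Q'(2y) \leq CQ'(y)$.

For \eqref{W7}, let $y = H(\int p\D\nu)$. Integrating $ys \leq P(s) + Q(y)$ gives $y\int s\D\nu \leq CQ(y) \leq CyQ'(y)$.

For \eqref{W8}, write $y = H(a)$ and $y + \delta = H(a + g)$. The claim is clear if $\delta \leq \ell$. Otherwise, the left--hand side is at most
\[
Q(y + 2\delta) = a + 2\int_0^\delta Q'(y + 2s)\D s \leq a + C\int_0^\delta Q'(y + s)\D s = a + Cg .
\]

The left--hand side of \eqref{W9} equals $\int_r^\vr\frac{\vr - s}{s}p'(s)\D s$. If $p(\vr) \leq 2p(r)$, then $\vr \leq Cr$, because for $\vr \geq r$ we have $\vr P'(\vr) \leq Cp(r) \leq CrP'(\vr)$. In this case $|\vr - s| \leq Cs$ under the integral. If $p(\vr) > 2p(r)$, the left--hand side is at most $P(\vr) \leq C(p(\vr) - p(r))$.
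\end{proof}

Integrate \eqref{W2} over $I$. By \eqref{M5}, the term $[\vr\vw]_0^1 + 2\bA\Ov{\vr\vw}$ is $O(\ep)$ in $L^{\sigma'} \subset W^{-1,2}$. Therefore
\begin{equation} \label{W10}
\nabla\Ov p = \Ov\vr\,\nabla\Phi + \Div\bT \ \text{in}\ O, \qquad
\bT = \bT_1 + \bT_2, \quad \|\bT_1\|_{L^2} \leq C\ep, \quad \|\bT_2\|_{L^\alpha} \leq C\ep^2 .
\end{equation}

\begin{Lemma} \label{WL2}
There is $h = h(x) \geq 0$ with $\|h\|_{W^{1,\infty}(O_4)} \leq C$ such that, for $q = Q(h)$, the function $\Ov p - q$ is small in $O_4$.
\end{Lemma}

\begin{proof}
Extend $\bT$ by zero. With $M$ the Hardy--Littlewood maximal operator, set
\[
g(x) = M\bT(x) + \sup_{0<\ell_1<\ell_2}\Big|\int_{\ell_1}^{\ell_2}\!\!\int\bT(x + \ell y):\nabla\big(y\phi(y)\big)\D y\,\frac{\mathrm{d}\ell}{\ell}\Big| .
\]
The kernel $\nabla(y\phi)$ has zero mean. So the second term is bounded by $CM\bT$ plus a maximal truncated Calder\'on--Zygmund integral of $\bT$. Both operators are bounded in $L^2$ and $L^\alpha$, see \cite[Chapters I, II]{St}. Hence $g$ is small.

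Let $p_\ell(x) = \int\Ov p(x + \ell y)\phi(y)\D y$. Equation \eqref{W10} gives
\begin{align*}
\partial_\ell p_\ell(x) &= \int(\Ov\vr\,\nabla\Phi)(x + \ell y)\cdot y\,\phi(y)\D y - \frac1\ell\int\bT(x + \ell y):\nabla(y\phi)\D y,\\
\nabla p_\ell(x) &= \int(\Ov\vr\,\nabla\Phi)(x + \ell y)\,\phi(y)\D y - \frac1\ell\int\bT(x + \ell y)\nabla\phi\D y,
\end{align*}
as long as $x + \ell\supp\phi \subset O$. By \eqref{W7}, applied to the joint average in $t$ and $y$, the first term in each line is bounded by $Cp^{-1}(p_\ell(x))$.

We integrate these identities by means of the following observation. Suppose $a \geq 0$ satisfies
\[
\Big|a(s) - a(0) - \int_0^s f\Big| \leq g_0, \qquad |f| \leq Cp^{-1}(a) \qquad\text{on}\ [0,\ell].
\]
Then $Y = a(0) + g_0 + \int_0^s f$ majorizes $a$, so $|(H(Y + \delta))'| \leq C$ for every $\delta > 0$. Consequently,
\begin{equation} \label{W11}
H(a(\ell)) \leq H(a(0) + g_0) + C\ell .
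\end{equation}

Let $x,x' \in O_4$ be distinct Lebesgue points of $\Ov p$ at which $g$ is finite, and let $\ell = |x - x'|/\kappa$. First increase the scale from $0$ to $\ell$ at the point $x'$. Then move from $x'$ to $x$ along the segment, at scale $\ell$. By the choice of $\kappa$ and $\ell_0$, all the averages involved are taken over compact subsets of $O$. The accumulated contribution of $\bT$ is at most $g(x')$ in the first step and at most $CM\bT(x')$ in the second. Thus \eqref{W11} yields
\[
H(p_\ell(x)) \leq H\big(\Ov p(x') + Cg(x')\big) + C\ell .
\]
Next decrease the scale from $\ell$ to $0$ at the point $x$. By \eqref{W11} and \eqref{W8},
\[
\Ov p(x) \leq Q\big(H(p_\ell(x) + g(x)) + C\ell\big) \leq Q\big(H(p_\ell(x)) + 2C\ell\big) + Cg(x).
\]
Altogether, for some constant $C_1$,
\[
\Ov p(x) \leq Q\Big(H\big(\Ov p(x') + C_1g(x')\big) + C_1|x - x'|\Big) + C_1g(x).
\]
Define $h(x) = \inf_{x'}\{H(\Ov p(x') + C_1g(x')) + C_1|x - x'|\}$, with $x'$ ranging over the points just described. Then $h$ is $C_1$--Lipschitz and $|\Ov p - Q(h)| \leq C_1g$ a.e.\ in $O_4$. In particular, $\int_{O_4}Q(h) \leq C$, so $h \leq C$.
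\end{proof}

Since $q \leq C$, we can use \eqref{H2} and \eqref{W7} to fix $C_0 \geq 1$ such that
\begin{equation} \label{W12}
p - q \geq \max\{1,\vr^\gamma/C\}\ \text{where}\ \vr > C_0, \qquad
\Ov p - q \geq \max\{1,\Ov\vr^{\,\gamma}/C\}\ \text{where}\ \Ov\vr > C_0 .
\end{equation}
Lemma \ref{WL2} gives $\int_{O_4}1_{\Ov\vr>C_0}\,\Ov\vr^{\,\gamma} \leq C\ep^2$. As $\sigma' \leq \min\{\gamma,2\}$, it follows that
\begin{equation} \label{W13}
\int_{O_4}\Ov\vr\,|y| \leq C\|y\|_{L^1} + C\ep\|y\|_{L^\sigma} \quad\text{for every function}\ y .
\end{equation}

\subsection{Fluctuations of the pressure}

We now remove the time average from Lemma \ref{WL2}.

\begin{Lemma} \label{WL3}
The function $p(\vr) - q$ is small in $I\times O_2$.
\end{Lemma}

\begin{proof}
Let $\Theta(y) = \int_0^y(1 - |s|)^+\D s$, so that $\frac12\min\{|y|,1\} \leq |\Theta(y)| \leq \min\{|y|,1\}$. Take $\zeta \in C_c^\infty(B_{3\ell_0})$ with $0 \leq \zeta \leq 1$ and $\zeta = 1$ on $B_{2\ell_0}$. Put
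\[
b = \Theta(p(\vr) - q), \qquad J^2 = \int_I\int_O\zeta^2(p - q)\,b .
\]
We must show that $J \leq C\ep$. Note that $\|\zeta b\|_{L^2(I\times O)} \leq J$, and pick $t_* \in I$ with $\|\zeta b(t_*)\|_{L^2} \leq J$.

Extend all functions by zero outside $O$. By \eqref{W3},
\[
\partial_t(\zeta^2b) + \Div(\zeta^2b\vw) = \zeta\Sigma \quad\text{in}\ I\times\R^d, \qquad |\Sigma| \leq C(|\vw| + |\nabla\vw|).
\]
Split $\Sigma = \Sigma_1 + \Sigma_2$ with $\Sigma_1 = \Sigma\,1_{|\Sigma|\leq\zeta/4}$. Then $|\zeta\Sigma_1| \leq \zeta^2/4$ and $|\zeta\Sigma_2| \leq 4\Sigma^2$. We have
\begin{equation} \label{W14}
\zeta^2b(t) = \zeta^2b(t_*) + \int_{t_*}^t\zeta\Sigma_1 + f(t), \qquad
f(t) = \int_{t_*}^t\big[\zeta\Sigma_2 - \Div(\zeta^2b\vw)\big].
\end{equation}
Multiply \eqref{W14} by $p - q$ and integrate. By Lemma \ref{WL2}, the first term on the right contributes
\[
\int(\Ov p - q)\,\zeta^2b(t_*) \leq C\ep(J + \ep).
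\]
The second contributes at most $C\ep J$ on the set $\{|p - q| \leq 1\}$, and at most $J^2/2$ on its complement. It remains to prove that
\begin{equation} \label{W15}
\iint(p - q)f \leq C\ep(J + \ep).
\end{equation}

The first identity in \eqref{W14} shows that $|f| \leq C$ and $\|f\|_{L^2} \leq C(J + \ep)$. The second shows that, for all $t$ and all Lipschitz $y$,
\begin{equation} \label{W16}
\Big|\int f(t)\,y\Big| \leq C\ep(J + \ep)\|y\|_{W^{1,\infty}} .
\end{equation}
This settles the term $\iint qf$. For $\iint pf$, we use the kernel
\[
\vK(x) = \int_0^{\ell_0}\frac x\ell\,\phi_\ell(x)\D\ell, \qquad \Div\vK = \delta_{\{0\}} - \phi_{\ell_0}, \qquad \supp\vK \subset \Ov{\mathcal{C}\cap B_{\ell_0}} .
\]
It is integrable, and convolution with $\nabla\vK$ is bounded in $L^\nu$ for $1 < \nu < \infty$ by the Calder\'on--Zygmund theorem. The field $\bfphi = \vK*f$ is supported in $\Ov{O_4}$, and $f = \Div\bfphi + \phi_{\ell_0}*f$. By \eqref{W16}, $|\phi_{\ell_0}*f| \leq C\ep(J + \ep)$, while $\|p\|_{L^1} \leq C$. So only $\iint p\Div\bfphi$ is left.

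We have $\|\nabla\bfphi\|_{L^2} \leq C(J + \ep)$ and $\|\nabla\bfphi\|_{L^\infty L^{\alpha'}} \leq C$. Moreover,
$\partial_t\bfphi = \vK*(\zeta\Sigma_2) - \vK*\Div(\zeta^2b\vw)$.
Using $\|\zeta b\vw\|_{L^{3/2}} \leq \|\zeta b\|_{L^2}\|\vw\|_{L^6}$ and the embedding $W^{1,2} \subset L^\sigma$, we get
\[
\|\partial_t\bfphi\|_{L^2L^\sigma} \leq C\ep, \qquad \|\partial_t\bfphi\|_{L^1L^1} \leq C\ep(J + \ep).
\]
Since $\bfphi(t_*) = 0$, we have $|\bfphi(t,x)| \leq Z(x) := \int_I|\partial_t\bfphi|\D t$, where $\|Z\|_{L^\sigma} \leq C\ep$ and $\|Z\|_{L^1} \leq C\ep(J + \ep)$. Testing \eqref{W2} with $\bfphi$ yields
\[
\iint p\Div\bfphi = \Big[\int\vr\vw\cdot\bfphi\Big]_0^1 + \iint\Big[2\vr\bA\vw\cdot\bfphi - \vr\vw\cdot\partial_t\bfphi + (\bS(\bD\vw) - \vr\vw\otimes\vw):\nabla\bfphi - \vr\nabla\Phi\cdot\bfphi\Big].
\]
The last term is bounded by $C\int\Ov\vr Z \leq C\ep(J + \ep)$, by \eqref{W13}. The others obey the same bound by \eqref{M5}. This proves \eqref{W15}. Hence $J^2 \leq J^2/2 + C\ep(J + \ep)$, and the lemma follows.
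\end{proof}

By \eqref{W12} and Lemma \ref{WL3}, $\int_I\int_{O_2}1_{\vr>C_0}\vr^\gamma \leq C\ep^2$. Since $\|\vr(t)\|_{L^\gamma} \leq C$ and $\sigma' \leq \min\{\gamma,2\}$,
\begin{equation} \label{W17}
\|\vr\,1_{\vr>C_0}\|_{L^2(I;L^{\sigma'}(O_2))} \leq C\ep .
\end{equation}
In particular, $\vr\vw$ is small in $I\times O_2$.

\subsection{Work of the unbalanced force}

The next estimate would follow from testing \eqref{W2} with $\Lambda\vw$, which is not allowed for weak solutions. We replace $\vw$ by a field that is Lipschitz in space and time. The regularization in time uses the following lemma, proved in the Appendix.

\begin{Lemma} \label{AL}
Let $A \geq 1$ and $\delta > 0$. To every $v \in L^\infty(0,1)$ one can assign Lipschitz functions $z = z[v]$ and $\tau = \tau[v] \geq \delta$ on $[0,1]$, with $z[0] = 0$ and $\tau[0] = \delta$, so that the following holds with $C$ depending only on $A$:
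\begin{itemize}
\item[\rm(a)] $z(0) = 0$ and $|z'| + |\tau'| \leq C$;
\item[\rm(b)] $\|z[v_1] - z[v_2]\|_{L^\nu} + \|\tau[v_1] - \tau[v_2]\|_{L^\nu} \leq C\|v_1 - v_2\|_{L^\nu}$ for $\nu = 2$ and $\nu = \infty$;
\item[\rm(c)] $(v - z)z' \geq A|v - z| - A^2\tau$ a.e., and $A^2\int_0^1(\tau - \delta) \leq \int_0^1|v - z|$.
\end{itemize}
\end{Lemma}

\begin{Lemma} \label{WL4}
Let $\Lambda = \Lambda(x) \geq 0$ vanish outside $B_{\ell_0}$, with $\|\Lambda\|_{W^{1,\infty}} \leq C$. Then
\[
\int_I\int_O\Lambda\vw\cdot(\vr\nabla\Phi - \nabla q) \leq C\ep^2 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: truncation in space.}
We use the Lipschitz truncation theorem \cite{AF}, \cite[Theorem 2.3]{DMS} in the following form. For each $f \in W^{1,2}_0(\Omega)$ there is $\tilde f \in W^{1,\infty}_0(\Omega)$ with $\|\tilde f\|_{W^{1,\infty}} \leq C$ and $|\{\tilde f \neq f\}| \leq C\|f\|^2_{W^{1,2}}$. It follows that $\|\tilde f\|_{W^{1,2}} \leq C\|f\|_{W^{1,2}}$ and $\|f - \tilde f\|_{L^1} \leq C\|f\|^2_{W^{1,2}}$.

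Multiply $\vw$ by a cut--off function supported in $B_{2\ell_0}$ and equal to $1$ on $B_{\ell_0}$. Approximate the product within $\ep^2$ in $L^2(I;W^{1,2}_0(\Omega))$ by a step function of time, and truncate each of its values. We obtain a field $\vv$, vanishing outside $\Omega$, such that $\vv$ and $\nabla\vv$ are moderate and $\|\vw - \vv\|_{L^1(I\times O_1)} \leq C\ep^2$. By \eqref{W13} and \eqref{W17},
\begin{equation} \label{W18}
\int_I\int_{O_1}(1 + \vr + \Ov\vr)\,|\vw - \vv| \leq C\ep^2 .
\end{equation}
By \eqref{W10}, $\Ov\vr\,\nabla\Phi - \nabla q$ is the divergence of the small tensor $(\Ov p - q)\mathbb{I} - \bT$. So \eqref{W6} gives
\begin{equation} \label{W19}
\Big|\iint\Lambda\mathbf{y}\cdot(\Ov\vr\,\nabla\Phi - \nabla q)\Big| \leq C\ep^2
\end{equation}
for every field $\mathbf{y}$ vanishing outside $\Omega$ with $\mathbf{y}$ and $\nabla\mathbf{y}$ moderate. In view of \eqref{W18} and \eqref{W19}, it suffices to prove
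\begin{equation} \label{W20}
\iint\Lambda(\vr - \Ov\vr)\nabla\Phi\cdot\vv \leq C\ep^2 .
\end{equation}

\emph{Step 2: regularization in time.}
Apply Lemma \ref{AL} with $A = 1 + 2\|\nabla\Phi\|_{L^\infty}$ and $\delta = \ep^2$ to each component $v_i(\cdot,x)$, for each $x$. We obtain $\vz = (z_i)$ and $\tau_i$. Property (b), applied to difference quotients in $x$, shows that $\vz$, $\nabla\vz$, $\tau_i - \delta$ and $\nabla\tau_i$ are moderate. Also $|\partial_t\vz| \leq C$, $\vz(0) = 0$, and $\vz = 0$ outside $\Omega$.

Let $y$ be a scalar function vanishing outside $B_{\ell_0}$, with $\nabla y$ moderate. By \eqref{W1} and \eqref{W6},
\[
\Big|\iint(\vr - \Ov\vr)\,y\Big| \leq \int\Ov{\vr|\vw|}\ \Ov{|\nabla y|} \leq C\ep^2 .
\]
We use this for $y = \Lambda|v_i - z_i|$ and $y = \Lambda(\tau_i - \delta)$. Since $\Lambda\Ov\vr \geq 0$ does not depend on $t$, property (c) gives
\begin{align*}
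\iint\Lambda\vr\,(v_i - z_i)\partial_tz_i
&\geq \iint\Lambda\Ov\vr\,\big[A|v_i - z_i| - A^2(\tau_i - \delta)\big] - C\ep^2\\
&\geq (A - 1)\iint\Lambda\Ov\vr\,|v_i - z_i| - C\ep^2\\
&\geq \|\nabla\Phi\|_{L^\infty}\iint\Lambda(\vr + \Ov\vr)\,|v_i - z_i| - C\ep^2 .
\end{align*}
Summing over $i$, we get
\begin{equation} \label{W21}
\iint\Lambda(\vr - \Ov\vr)\nabla\Phi\cdot(\vv - \vz) \leq \iint\Lambda\vr\,(\vv - \vz)\cdot\partial_t\vz + C\ep^2 .
\end{equation}

\emph{Step 3: the momentum equation.}
Test \eqref{W2} with $\Lambda\vz$ and \eqref{W1} with $\frac12\Lambda|\vz|^2$, and subtract. The result is
\begin{align*}
\int\Lambda\vr\Big(\vw\cdot\vz - \frac12|\vz|^2\Big)(1)
={}& \iint\Lambda\vr\,(\vw - \vz)\cdot\partial_t\vz + \iint\Lambda(\vr - \Ov\vr)\nabla\Phi\cdot\vz\\
&+ \iint\big[\vr\vw\otimes\vw - \bS(\bD\vw) + (p - q)\mathbb{I}\big]:\nabla(\Lambda\vz)\\
&- \iint\Big[2\vr\bA\vw\cdot\Lambda\vz + \frac12\vr\vw\cdot\nabla(\Lambda|\vz|^2)\Big]
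+ \iint\Lambda\vz\cdot(\Ov\vr\,\nabla\Phi - \nabla q).
\end{align*}
The last three integrals are $O(\ep^2)$, by \eqref{W6}, Lemma \ref{WL3} and \eqref{W19}. The left--hand side is at most $\frac12\int\Lambda\vr|\vw|^2(1) \leq C\ep^2$. As $\partial_t\vz$ is bounded, \eqref{W18} allows us to replace $\vw$ by $\vv$ in the first integral on the right. Thus
\[
\iint\Lambda\vr\,(\vv - \vz)\cdot\partial_t\vz + \iint\Lambda(\vr - \Ov\vr)\nabla\Phi\cdot\vz \leq C\ep^2 .
\]
Adding \eqref{W21} yields \eqref{W20}.
\end{proof}

\subsection{Proof of Proposition \ref{CP2}}

We estimate the summand of \eqref{W4} that belongs to our patch, writing $\chi = \chi_j$. Put $r = Q'(h)$ and $\beta = (\Phi - c_1 - h)^+$. Thus $P'(r) = h$ and $p(r) = q$. A change of variables and Fubini's theorem give
\[
\Pi(r,\Phi) = \int_0^hQ'(y)(\Phi - c_1 - y)^+\D y, \qquad
\mathcal{R}(r,\Phi) - \beta r = \int_0^hQ'(y)\,1_{y<\Phi-c_1}\D y .
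\]
Hence $\Pi(r,\Phi)$ is Lipschitz in $x$, with
\[
\nabla\Pi(r,\Phi) = \beta\nabla q + \big(\mathcal{R}(r,\Phi) - \beta r\big)\nabla\Phi .
\]
After an integration by parts, the summand becomes
\begin{equation} \label{W22}
\iint\chi\beta\,\vw\cdot(\vr\nabla\Phi - \nabla q) + \iint E_1\Div(\chi\vw) + \iint E_2\,\chi\vw\cdot\nabla\Phi ,
\end{equation}
where
\[
E_1 = \Pi(\vr,\Phi) - \Pi(r,\Phi), \qquad
E_2 = \int_r^\vr\big[(\Phi - c_1 - P'(s))^+ - \beta\big]\D s .
\]
Clearly $|E_1| \leq C\min\{1,|p - q|\}$. Next, $|E_2| \leq C(1 + \vr)$, and $|E_2| \leq \int_r^\vr(P'(s) - h)\D s \leq C|p - q|$ by \eqref{W9}. Therefore
\[
|E_2| \leq C\min\{1,|p - q|\} + C\vr\,1_{\vr>C_0} .
\]
By Lemma \ref{WL3} and \eqref{W17}, the last two integrals in \eqref{W22} are $O(\ep^2)$. The first is at most $C\ep^2$ by Lemma \ref{WL4} with $\Lambda = \chi\beta$. Summing over the patches, we obtain \eqref{W5}. This proves Proposition \ref{CP2}, and with it Theorem \ref{MT}. \qed

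\section{Appendix}

We prove Lemma \ref{AL}. The function $z$ relaxes towards $v$ on a time scale $\tau$ adapted to the oscillation of $v$.

Extend $v$ by zero to $(-\infty,1]$. Below, $J$ denotes a compact non--degenerate subinterval of $(-\infty,1]$, and $M$ is the uncentered maximal operator on this half--line. It has weak type $(1,1)$ with constant $2$ and is bounded in $L^2$ and $L^\infty$. Let $B = 90A^2$. Until the last step, $C$ denotes an absolute constant.

\paragraph{The time scale.}
Define
\begin{gather*}
o(J) = \frac1{|J|^2}\int_J\int_J|v(s) - v(s')|\D s\D s', \qquad
m(J) = \min\Big\{|J|,\ \frac{o(J)}B - |J|\Big\},\\
\tau(t) = \max\Big\{\delta,\ \sup_J\Big[m(J) - \frac14\dist(t,J)\Big]\Big\}.
\end{gather*}
Then $\tau$ is bounded and $\frac14$--Lipschitz. If $t \in J$ and $|J| > \tau(t)$, then $m(J) < |J|$, and so $o(J)/B - |J| = m(J) < |J|$. By continuity,
\begin{equation} \label{A1}
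o([t - \ell,t]) \leq 2B\ell \quad\text{for}\ \ell \geq \tau(t).
\end{equation}
Fix $0 \leq \vartheta \in C_c^\infty(0,1)$ with $\int\vartheta = 1$, and put
\[
v_\ell(t) = \int v(t - \ell s)\vartheta(s)\D s, \qquad \omega(t) = v_{\tau(t)}(t).
\]
The kernels of $\partial_tv_\ell$ and $\partial_\ell v_\ell$ have zero mean. Hence \eqref{A1} gives, for $\ell \geq \tau(t)$,
\begin{equation} \label{A2}
|\partial_tv_\ell(t)| + |\partial_\ell v_\ell(t)| \leq CB, \qquad |\omega'| \leq CB, \qquad
\frac1\ell\int_{t-\ell}^t|v(s) - \omega(t)|\D s \leq CB\ell .
\end{equation}

\paragraph{The function $z$ and property (a).}
For a constant $K$ to be chosen, let $\tilde v(t)$ be the point of $[\omega - K\tau,\omega + K\tau]$ nearest to $v(t)$. It vanishes for $t < 0$. Define $z$ by
\[
\tau z' = \tilde v - z, \qquad z = 0\ \text{for}\ t \leq 0 .
\]
Then $z(t) = \int_{-\infty}^tk(t,s)\tilde v(s)\D s$, where
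\[
k(t,s) = \frac{e^{-\xi}}{\tau(s)}, \qquad \xi = \int_s^t\frac1\tau, \qquad \int_{-\infty}^tk(t,s)\D s = 1 .
\]
As $|\tau'| \leq \frac14$, we have $\tau(t)/\tau(s) \leq e^{\xi/4}$ and $\xi \geq 4\log\big(1 + \frac{t-s}{4\tau(t)}\big)$. Therefore
\begin{equation} \label{A3}
k(t,s) \leq \frac1{\tau(t)}\Big(1 + \frac{t - s}{4\tau(t)}\Big)^{-3}, \qquad
\int_{-\infty}^tk(t,s)|f(s)|\D s \leq CMf(t)\ \text{for every}\ f.
\end{equation}
Since $\tilde v(s)$ lies between $v(s)$ and $\omega(s)$,
\[
|\tilde v(s) - \omega(t)| \leq |v(s) - \omega(t)| + CB(t - s).
\]
Apply \eqref{A2} with $\ell = 2^j\tau(t)$, $j \geq 0$, together with \eqref{A3}. This gives $|z - \omega| \leq C_*B\tau$ with an absolute constant $C_* \geq 1$, independent of $K$. We choose $K = 2C_*B$. Then $|z'| \leq 3C_*B$, which proves (a).

\paragraph{Property (c).}
We have $|z - \omega| \leq K\tau/2$. So $\tilde v$ lies between $z$ and $v$, and either $\tilde v = v$ or $|\tilde v - z| \geq K\tau/2 \geq A\tau$. Thus $z'$ has the sign of $v - z$, and
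\begin{equation} \label{A4}
\min\Big\{\frac{|v - z|}\tau,\ A\Big\} \leq |z'| \leq \frac{|v - z|}\tau .
\end{equation}
This implies the pointwise inequality in (c).

Now let $\tau(t) > \ell > \delta$. Choose $J$ with $m(J) - \frac14\dist(t,J) > \max\{\ell,\tau(t)/2\}$. Then
\[
o(J) > B|J|, \qquad \dist(t,J) < 4|J|, \qquad \tau(t) < 2|J|, \qquad \ell < \tau \leq 4|J|\ \text{on}\ J .
\]
Using \eqref{A4}, we find
\[
B|J| < o(J) \leq \frac2{|J|}\int_J|v - z| + \int_J|z'| \leq 9\int_Jf_\ell, \qquad f_\ell := 1_{\tau>\ell}\,\frac{|v - z|}\tau .
\]
Hence $Mf_\ell(t) > B/45$. The weak type inequality gives $|\{\tau > \ell\}| \leq \frac{90}B\int f_\ell$. Integrating over $\ell \in (\delta,\infty)$, we obtain
\[
\int_0^1(\tau - \delta) \leq \frac{90}B\int_{-\infty}^1|v - z| = \frac1{A^2}\int_0^1|v - z| .
\]

\paragraph{Property (b).}
Here constants may depend on $A$. Let $f = v_1 - v_2$, and mark the objects belonging to $v_1$, $v_2$ with the same indices. Only intervals with $\dist(t,J) \leq 4|J|$ matter in the definition of $\tau(t)$. For these, $|o_1(J) - o_2(J)| \leq 10Mf(t)$. Hence $|\tau_1 - \tau_2| \leq CMf$.

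Suppose that $\tau_1(t) \geq \tau_2(t)$; the other case is symmetric. By \eqref{A2} for $v_2$,
\[
|\omega_1 - \omega_2| \leq |(v_1 - v_2)_{\tau_1}| + |(v_2)_{\tau_1} - (v_2)_{\tau_2}| \leq CMf \quad\text{at}\ t .
\]
Consequently, $|\tilde v_1 - \tilde v_2| \leq CMf$ a.e. Finally,
\[
\tau_1(z_1 - z_2)' + (z_1 - z_2) = \tilde v_1 - \tilde v_2 + (\tau_2 - \tau_1)z_2' .
\]
By (a) and \eqref{A3}, $|z_1 - z_2| \leq CM(Mf)$. This proves (b). \qed

\end{document}
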